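\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\J{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\ee{{\bf e}}
\def\eps{\varepsilon}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Multiplicities and colengths of multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix an irreducible subvariety $Z$ of codimension $n\geq 1$ in a smooth
variety $X$, the ground field being algebraically closed of characteristic
zero. Write $R=\mathcal{O}_{X,Z}$, and let $I\subset R$ be an ideal primary
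to the maximal ideal $\fm$. Extending a two-dimensional result of Corti
\cite{Cor}, de Fernex, Ein and Musta\c{t}\u{a} proved in \cite{dFEM1} that
the Samuel multiplicity and the log canonical threshold of $I$ satisfy
\begin{equation}\label{old}
e(I)\geq\frac{n^n}{\lc(I)^n}.
\end{equation}
Equivalently, $e(I)\geq n^n/c^n$ as soon as the multiplier ideal $\J(I^c)$
has positive colength.

Our main theorem takes into account the value of this colength. For a real
number $t$, we write $\binom tn=t(t-1)\cdots(t-n+1)/n!$.

\begin{thm}\label{A}
Let $c\geq\lc(I)$, and let $t\geq n$ be the real number such that
$l(R/\J(I^c))=\binom tn$. Then
\begin{equation}\label{main}
e(I)\geq\frac{t^n}{c^n}.
\end{equation}
Equality holds if and only if the integral closure of $I$ is a power $\fm^q$
and $cq$ is an integer.
\end{thm}

Taking $c=\lc(I)$ gives (\ref{old}). The closest earlier result is due to
de Fernex \cite{dF}, who showed that $e(I)\geq (n+k)^n/c^n$ when
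$\J(I^c)\subseteq\fm^{k+1}$. Theorem~\ref{A} reaches this conclusion assuming
only that the colength of $\J(I^c)$ is at least that of $\fm^{k+1}$. Thus it
gives a bound growing with the colength even when $\J(I^c)$ is not contained
in $\fm^2$. The constant $t^n$ is optimal whenever $t$ is an integer. For an
arbitrary colength $N$, we show that the optimal constant agrees with $t^n$
in the first two terms of its expansion as $N\to\infty$ (see
Theorem~\ref{asymp} below).

Demailly and Pham \cite{DP} refined (\ref{old}) in another direction. If
$e_j(I)$ is the mixed multiplicity of $j$ copies of $I$ and $n-j$ copies of
$\fm$, and if $\delta_j=e_{j-1}(I)/e_j(I)$, they proved that
\begin{equation}\label{DP}
\lc(I)\geq\delta_1+\cdots+\delta_n.
\end{equation}
The equality case was studied by Bivi\`a-Ausina \cite{BA} and Baily
\cite{Bai}, and was recently settled by Pham \cite{Ph}, who also sharpened
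(\ref{DP}) by means of mixed masses of real order. We extend (\ref{DP}) to
the whole sequence of jumping numbers. Let
$\lc(I)=\xi_1\leq\xi_2\leq\cdots$ be these numbers, each repeated as many
times as the jump in the colength.

\begin{thm}\label{B}
For every real number $T$ with $0<T<1$, we have
\begin{equation}\label{series}
\sum_{N\geq 1}T^{\xi_N}\leq\prod_{j=1}^n\frac{T^{\delta_j}}{1-T^{\delta_j}}.
\end{equation}
\end{thm}

The left hand side is the Poincar\'e series of the multiplier ideals,
considered by Galindo and Monserrat in \cite{GM}. One recovers (\ref{DP}) by
letting $T\to 0$, and equality holds for all $T$ when $I$ is generated by
powers of local coordinates.

Our last result concerns the length of $R/I$. It was proved for $n\leq 3$ by
de Fernex, who suggested in \cite[Section~4]{dF} that it might hold in all
dimensions.

\begin{thm}\label{C}
If $\J(I)\neq R$, then $l(R/I)\geq l(R/\fm^{n-1}\J(I))$.
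\end{thm}

As in \cite{dFEM1} and \cite{dF}, we degenerate to monomial ideals.
Theorem~\ref{A} then becomes an upper bound for the number of positive
lattice points lying on or under the boundary of a Newton polytope. For
(\ref{old}) only one lattice point is involved, and one supporting
hyperplane is enough. To handle many points, we make the degeneration in
general coordinates, so that the polytope inherits a monotonicity property
from the Borel group. We then slice the polytope and argue by induction on
$n$. The volumes of the slices are controlled from one side by convexity,
and from the other by this monotonicity and the Brunn--Minkowski inequality.

The colength in Theorem~\ref{A} has a classical meaning. Suppose that $Z$ is
a point, that $n\geq 3$, and that $f$ is a general linear combination of
generators of $I$. Then $\J(I)$ is the adjoint ideal of $f$ (see
\cite[Section~9.3.E]{Laz}), and its colength is the geometric genus $p_g$ of
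the singularity $f=0$. Inequality (\ref{old}) says that $e(I)\geq n^n$ if
this singularity is not rational. In that case Theorem~\ref{A} gives
$p_g\leq\binom{d}{n}$, where $d=e(I)^{1/n}$. For an integer $d$, this is the
geometric genus of the cone over a smooth hypersurface of degree $d$.

\section{Lower-bounds to multiplicity}

We keep the notation of the Introduction, and refer to \cite{Laz} for
multiplier ideals and to \cite{ELSV} for jumping numbers. For $c>0$ we put
$N_I(c)=l(R/\J(I^c))$, so that
$$
\xi_N=\xi_N(I)=\min\{c>0\mid N_I(c)\geq N\}.
$$
Recall from \cite{Tei} that $e_j(I)$ is the multiplicity of the restriction
of $I$ to a general $j$-dimensional linear section. In particular,
$e_0(I)=1$, $e_n(I)=e(I)$, and $e_1(I)$ is the largest $q$ such that
$I\subseteq\fm^q$.

Define $b_n(x)=\binom xn$ for $x\geq n-1$, and $b_n(x)=0$ for
$0\leq x\leq n-1$. This function is continuous, it is strictly increasing
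for $x\geq n-1$, and $b_n(n)=1$. We will prove the main inequality in the
following form.

\begin{thm}\label{thm1}
For every $c>0$, we have $N_I(c)\leq b_n\bigl(c\cdot e(I)^{1/n}\bigr)$.
\end{thm}

It yields at once a bound for each jumping number.

\begin{thm}\label{thm2}
If $N$ is a positive integer and $t\geq n$ is defined by $N=\binom tn$, then
$e(I)\geq t^n/\xi_N^n$. In particular, (\ref{main}) holds.
\end{thm}

\begin{proof}
Theorem~\ref{thm1} gives $b_n(t)\leq N_I(\xi_N)\leq b_n(\xi_N e(I)^{1/n})$,
hence $t\leq\xi_Ne(I)^{1/n}$. For (\ref{main}), take $N=N_I(c)$ and note that
$\xi_N\leq c$.
\end{proof}

The proof of Theorem~\ref{thm1} requires some terminology. Let
$\R_+=[0,\infty)$, let $\eps_1,\dots,\eps_n$ be the standard basis of $\R^n$,
and let $\ee=(1,\dots,1)$. By a \emph{region} we mean a closed convex set
$P\subseteq\R_+^n$ such that $\R_+^n\setminus P$ is bounded. Every region
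satisfies $P+\R_+^n=P$. We put
$$
V(P)=n!\Vol(\R_+^n\setminus P)\quad\text{and}\quad
N(P)=\#(\Z_{>0}^n\setminus\Int P),
$$
the interior being taken in $\R^n$. We denote by $P^{(j)}\subseteq\R_+^j$
the intersection of $P$ with the span of $\eps_1,\dots,\eps_j$. We call $P$
\emph{stable} if
$$
u+h(\eps_i-\eps_j)\in P\quad\text{whenever $u\in P$, $i<j$ and
$0\leq h\leq u_j$.}
$$
By convexity, this just means that $P$ is mapped into itself by the linear
maps $\pi_{ij}(u)=u+u_j(\eps_i-\eps_j)$, for $i<j$.

If $\fa$ is a monomial ideal of finite colength, its Newton polytope
$P(\fa)$, the convex hull of the exponents of the monomials in $\fa$, is a
region. Howald's theorem \cite{How} states that $\J(\fa^c)$ is spanned by the
monomials $x^u$ with $u+\ee\in\Int(cP(\fa))$. Thus
$N_{\fa}(c)=N(cP(\fa))$.

Multiplier ideals commute with regular base change
\cite[Proposition~1.9]{JM}, hence with completion and with extension of the
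coefficient field. These operations also preserve colengths and mixed
multiplicities. Therefore, as in \cite{dFEM1}, in proving our inequalities
we may replace $I$ by an ideal of $S=K[x_1,\dots,x_n]$ which is primary to
$\fm=(x_1,\dots,x_n)$, where $K$ is an uncountable algebraically closed
field of characteristic zero. We write $S_j=S/(x_{j+1},\dots,x_n)$.

Order the monomials by setting $x^u\prec x^v$ if $u_i<v_i$ at the last index
$i$ at which $u$ and $v$ differ. Let $\ini(f)$ be the \emph{smallest} monomial
of a nonzero polynomial $f$, and let $\ini(\fa)$ be the span of the
$\ini(f)$, for $0\neq f\in\fa$. An order of this kind was used to compute
mixed multiplicities in \cite{BA}. In the next lemma, (iii) is a version of
\cite[Lemma~2.3]{dFEM2}, and (iv) comes from Galligo's theorem on generic
initial ideals (see \cite[Section~15.9]{Eis}). Since our order is a local
one, we include the arguments.

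\begin{lem}\label{degen}
Let $\fa,\fb\subseteq S$ be ideals containing a power of $\fm$.
\begin{enumerate}
\item[(i)] $l(S_j/\ini(\fa)S_j)=l(S_j/\fa S_j)$ for $1\leq j\leq n$.
\item[(ii)] $\ini(\fa)\ini(\fb)\subseteq\ini(\fa\fb)$.
\item[(iii)] $\J(\ini(\fa)^c)\subseteq\ini(\J(\fa^c))$ for every $c>0$.
\item[(iv)] After a general linear change of coordinates, $P(\ini(\fa))$ is
stable.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (ii) is clear. Choose $D\geq 2$ such that $\fm^D$ is contained in
$\fa$ and, for (iii), in $\J(\fa^c)$. Give $x_i$ the weight $D^{i-1}$, and let
$\lambda(s)$ be the automorphism $x_i\mapsto s^{D^{i-1}}x_i$. On monomials of
degree less than $D$, the order by weight coincides with $\prec$. Hence
$\ini(\fa)/\fm^D$ is the limit, as $s\to 0$, of $\lambda(s)(\fa/\fm^D)$ in a
Grassmannian of subspaces of $S/\fm^D$. In particular, $\fa$ and $\ini(\fa)$
have the same colength. The monomials in $x_1,\dots,x_j$ precede all the
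others, so $\ini(\fa)S_j=\ini(\fa S_j)$, and (i) follows.

Let $\widetilde{\fa},\widetilde{\J}\subseteq S[s]$ define the flat families
over $K[s]$ obtained in this way from $\fa$ and $\J(\fa^c)$. Over $s\neq 0$
both are trivialized by $\lambda$, so $\J(\widetilde{\fa}^c)$ and
$\widetilde{\J}$ agree there. As $S[s]/\widetilde{\J}$ has no $s$-torsion, we
get $\J(\widetilde{\fa}^c)\subseteq\widetilde{\J}$. By the Restriction
Theorem \cite[Section~9.5.A]{Laz}, $\J(\ini(\fa)^c)$ is contained in the
restriction of $\J(\widetilde{\fa}^c)$ to $s=0$. This proves (iii).

For (iv), let $p$ be a Pl\"ucker vector of $\fa/\fm^D$, and let $W$ be the
linear span of its orbit under $GL_n(K)$. The space $W$ is graded by weight;
let $W_0$ be its nonzero piece of least weight. For general $g$, the
component of $gp$ in $W_0$ is nonzero, hence it is a Pl\"ucker vector of
$\ini(g\fa)/\fm^D$. If $\phi$ is the substitution $x_j\mapsto x_j+x_i$, with
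$i<j$, then $\phi-\mathrm{id}$ preserves $W$ and strictly lowers weights, so
it vanishes on $W_0$. Thus the monomial ideal $\ini(g\fa)$ is invariant under
$\phi$. Since $x^{\pi_{ij}(u)}$ occurs in $\phi(x^u)$, its set of exponents
is mapped into itself by $\pi_{ij}$, and so is the convex hull of this set.
\end{proof}

We now pass to the limit over the powers of $I$, following the construction
in the proof of \cite[Theorem~1.4]{dFEM1}.

\begin{lem}\label{region}
There is a stable region $P\subset\R_+^n$, not containing the origin, such
that $V(P^{(j)})\leq e_j(I)$ for $1\leq j\leq n$, and $N_I(c)\leq N(cP)$ for
every $c>0$.
\end{lem}

\begin{proof}
As $K$ is uncountable, we can choose linear coordinates such that
$e(IS_j)=e_j(I)$ for all $j$, and such that all the regions
$Q_p=\frac1pP(\ini(I^p))$ are stable. Let $p$ run through the powers of $2$.
By Lemma~\ref{degen}(ii) the $Q_p$ increase, so the closure $P$ of their
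union is a stable region.

The complement of the Newton polytope of a monomial ideal is covered by the
unit cubes based at the exponents of the monomials outside the ideal
(compare \cite[Lemma~1.3]{dFEM1}). Together with Lemma~\ref{degen}(i), this
gives
$$
V(P^{(j)})\leq V(Q_p^{(j)})\leq\frac{j!\cdot l(S_j/I^pS_j)}{p^j},
$$
and the right hand side tends to $e_j(I)$.

Since $\J(I^c)=\J((I^p)^{c/p})$, Lemma~\ref{degen}(iii) and Howald's theorem
give $N_I(c)\leq N(cQ_p)$. The $Q_p$ are convex and increasing, so $\Int P$
is the union of their interiors. Hence the decreasing finite sets
$\Z_{>0}^n\setminus\Int(cQ_p)$ are eventually equal to
$\Z_{>0}^n\setminus\Int(cP)$, and $N_I(c)\leq N(cP)$. For large $c$ this
shows that $P\neq\R_+^n$, that is, $0\notin P$.
\end{proof}

The next lemma compares the two sides of Pascal's rule after a rescaling.
For $\tau=n-1$, it reduces to the inequality between the arithmetic and the
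geometric mean which underlies (\ref{old}).

\begin{lem}\label{pascal}
Let $n\geq 2$, and put $G(v)=b_n(v^{1/n})$ for $v\geq 0$. Then $G$ is convex
and nondecreasing. Moreover, for $\tau\geq n-1$ and $\sigma\geq 1$ we have
\begin{equation}\label{pascal-eq}
G\left(\frac{(\tau+\sigma)^n}{\sigma}\right)-G\left(\frac{\tau^n}{\sigma}\right)
\geq\binom{\tau}{n-1},
\end{equation}
with equality if and only if $\sigma=1$.
\end{lem}

\begin{proof}
Let $b(x)$ be the polynomial $\binom xn$. By Rolle's theorem,
$$
b'(x)=\frac1{(n-1)!}\prod_{i=1}^{n-1}(x-r_i),\quad\text{with }0<r_i<n-1.
$$
In particular, $b$ is strictly convex on $[n-1,\infty)$. For
$x=v^{1/n}>n-1$ we have $G'(v)=\frac1{n!}\prod_i(1-r_i/x)$, which is positive
and increasing. Since $G$ is continuous and vanishes for $x\leq n-1$, the
first assertion follows.

Fix $\tau$, and put $x=\tau\sigma^{-1/n}$ and $h=\sigma^{1-1/n}$. The left
hand side of (\ref{pascal-eq}) is $H(\sigma)=b_n(x+h)-b_n(x)$, and
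$H(1)=\binom{\tau}{n-1}$ by Pascal's rule. Comparing the two means of
$1,\dots,1,\sigma$, we get $x+h\geq(n-1+\sigma)\sigma^{-1/n}\geq n$. It is
enough to show that $H'(\sigma)>0$ whenever $\sigma>1$ and $x\neq n-1$. In
this case $h>1$, and
$$
n\sigma H'(\sigma)=\bigl((n-1)h-x\bigr)\,b'(x+h)+x\,b_n'(x).
$$
If $x<n-1$, then the first term is positive and the second is zero.

Suppose that $x>n-1$, and consider, for $y\geq 0$, the function
$$
\varphi(y)=(n-1)y-x+\frac{x\,b'(x)}{b'(x+y)}.
$$
We need $\varphi(h)>0$. The product $\prod_i(x+y-r_i)^{-1}$ is log-convex in
$y$, so $\varphi$ is convex. As $\varphi(0)=0$ and $h>1$, it suffices to check
that $\varphi(1)>0$. Differentiating the identity
$(x-n+1)\,b(x+1)=(x+1)\,b(x)$, we obtain
\begin{align*}
b'(x+1)\,\varphi(1)&=x\,b'(x)-(x-n+1)\,b'(x+1)\\
&=b(x+1)-b(x)-b'(x),
\end{align*}
which is positive by the strict convexity of $b$.
\end{proof}

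We come to the lattice point estimate.

\begin{lem}\label{lattice}
If $P\subseteq\R_+^n$ is a stable region, then
$$
N(P)\leq b_n\bigl(V(P)^{1/n}\bigr).
$$
If equality holds and $N(P)\geq 1$, then $V(P)=V(P^{(1)})^n$.
\end{lem}

\begin{proof}
Put $a=V(P^{(1)})$, so that $P^{(1)}=[a,\infty)$. If $n=1$, then
$N(P)=\lfloor a\rfloor$, and both assertions are clear. We proceed by
induction, assuming $n\geq 2$ and $N(P)\geq 1$. For $s\geq 0$, the slice
$$
P_s=\{y\in\R_+^{n-1}\mid (s,y)\in P\}
$$
is a stable region, and it increases with $s$. Let
$\tau(s)=V(P_s)^{1/(n-1)}$. Note that $\tau(s)>0$ if and only if $s<a$.

The function $\tau$ is convex. This is an instance of the Brunn--Minkowski
inequality for coconvex bodies \cite{KT}, and it can be seen directly. For a
unit vector $\theta\in\R_+^{n-1}$, the function
$\rho(s,\theta)=\min\{r\geq 0\mid r\theta\in P_s\}$ is convex in $s$. By polar
coordinates, $\tau(s)$ is a constant multiple of the $L^{n-1}$ norm of
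$\rho(s,\cdot)$, so its convexity follows from Minkowski's inequality.

Next, we claim that
\begin{equation}\label{slope}
\tau(s)\geq\tau(s+h)+h\quad\text{for }0\leq s<s+h<a.
\end{equation}
Let $C_s=\R_+^{n-1}\setminus P_s$ and
$\Delta=\{z\in\R_+^{n-1}\mid\sum z_i\leq 1\}$. If $y\in\R_+^{n-1}$,
$z\in h\Delta$ and $(s,y+z)\in P$, then stability gives
$(s+\sum z_i,y)\in P$, hence $(s+h,y)\in P$. This shows that
$C_{s+h}+h\Delta\subseteq C_s$. As $C_{s+h}$ is nonempty and
$(n-1)!\Vol(\Delta)=1$, the usual Brunn--Minkowski inequality gives
(\ref{slope}).

For every integer $j\geq 1$, the hyperplane $u_1=j$ meets $\Int P$, so
$(j,y)\in\Int P$ if and only if $y\in\Int P_j$. Therefore
$N(P)=\sum_{j=1}^rN(P_j)$, where $r$ is the largest integer with
$N(P_r)\geq 1$. Fix $j$ with $1\leq j\leq r$, and write $\tau_j=\tau(j)$. By
induction, $1\leq N(P_j)\leq b_{n-1}(\tau_j)$. In particular,
$\tau_j\geq n-1$ and $j<a$.

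Let $-\sigma_j$ be the left derivative of $\tau$ at $j$. We have
$\sigma_j\geq 1$ by (\ref{slope}), and convexity gives
\begin{equation}\label{tangent}
\tau(s)\geq\tau_j-\sigma_j(s-j)\quad\text{for all }s\geq 0.
\end{equation}
Put $v(s)=n\int_s^\infty\tau(x)^{n-1}dx$, so that $v(0)=V(P)$. From
(\ref{tangent}) we get
$$
v(j)\geq\frac{\tau_j^n}{\sigma_j}\quad\text{and}\quad
v(j-1)-v(j)\geq\frac{(\tau_j+\sigma_j)^n-\tau_j^n}{\sigma_j}.
$$
The function $G$ of Lemma~\ref{pascal} is convex and nondecreasing, so
$G(v+\eta)-G(v)$ is nondecreasing in both $v\geq 0$ and $\eta\geq 0$.
Consequently,
\begin{equation}\label{step}
\begin{split}
G(v(j-1))-G(v(j))
&\geq G\left(\frac{(\tau_j+\sigma_j)^n}{\sigma_j}\right)
-G\left(\frac{\tau_j^n}{\sigma_j}\right)\\
&\geq\binom{\tau_j}{n-1}\geq N(P_j).
\end{split}
\end{equation}
Summing over $j$, we obtain $N(P)\leq G(v(0))=b_n(V(P)^{1/n})$.

If equality holds, then it holds throughout (\ref{step}) for $j=1$, and
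Lemma~\ref{pascal} gives $\sigma_1=1$. Now (\ref{slope}) and (\ref{tangent})
show that $\tau(s)=\tau_1+1-s$ for $1\leq s<a$. Since $\tau$ is positive on
this interval, $a\leq\tau_1+1$, while (\ref{tangent}) at $s=a$ gives the
opposite inequality. Thus $a=\tau_1+1$ and $v(1)=\tau_1^n$. The first
equality in (\ref{step}) becomes $G(v(0))=G(a^n)$. As $a\geq n$, we conclude
that $V(P)=a^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $P$ be as in Lemma~\ref{region}. Applying Lemma~\ref{lattice} to $cP$,
we get
\begin{equation}\label{chain}
N_I(c)\leq N(cP)\leq b_n\bigl(c\,V(P)^{1/n}\bigr)
\leq b_n\bigl(c\cdot e(I)^{1/n}\bigr),
\end{equation}
as required.
\end{proof}

To complete the proof of Theorem~\ref{A}, it remains to treat the boundary
case.

\begin{thm}\label{boundary}
Let $c\geq\lc(I)$. Equality holds in (\ref{main}) if and only if
$\overline I=\fm^q$ for a positive integer $q$ such that $cq\in\Z$.
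\end{thm}

\begin{proof}
If $\overline I=\fm^q$, then $e(I)=q^n$ and
$\J(I^c)=\fm^{\lfloor cq\rfloor-n+1}$. Hence $t=\lfloor cq\rfloor$, and
equality holds precisely when $cq\in\Z$.

Conversely, equality in (\ref{main}) forces equality throughout
(\ref{chain}), whose terms are at least $1$. With $q=e_1(I)$,
Lemmas~\ref{lattice} and~\ref{region} give
$$
e(I)=V(P)=V(P^{(1)})^n\leq q^n=e(\fm^q).
$$
This numerical inequality holds in the original ring $R$ as well, where
$I\subseteq\fm^q$. So the two ideals have the same multiplicity. By Rees'
theorem \cite{Rees}, nested $\fm$-primary ideals of $R$ with the same
multiplicity have the same integral closure, hence $\overline I=\fm^q$.
\end{proof}

We close this section by measuring how far Theorem~\ref{thm2} is from being
optimal for an arbitrary $N$. Let $\gamma_n(N)$ be the infimum of
$\xi_N(I)^ne(I)$ over all ideals $I$ as above, in codimension $n$. The above
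results give $\gamma_n(\binom kn)=k^n$ for all integers $k\geq n$, the case
$k=n$ being (\ref{old}). We do not determine $\gamma_n(N)$ exactly for the
other values of $N$, but we have the following.

\begin{thm}\label{asymp}
For fixed $n\geq 2$, as $N\to\infty$ we have
$$
\gamma_n(N)=n!\,N+\binom n2(n!\,N)^{1-1/n}+O\bigl(N^{(1-1/n)^2}\bigr).
$$
\end{thm}

\begin{proof}
Let $N=\binom tn$ with $t\geq n$. Then
$n!\,N=t^n-\binom n2t^{n-1}+O(t^{n-2})$ and $t=(n!\,N)^{1/n}+O(1)$. Since
$1-2/n<(1-1/n)^2$, the lower bound follows from $\gamma_n(N)\geq t^n$.

For the upper bound, take integers $k_1,\dots,k_r\geq n$, put
$f(s)=\sum_i\max\{k_i-s,0\}$, and consider the region
$$
P=\{u\in\R_+^n\mid u_n\geq f(u_1+\cdots+u_{n-1})\}.
$$
Its vertices have the form $k\eps_j+f(k)\eps_n$, with $j<n$ and
$k\in\{0,k_1,\dots,k_r\}$. They are lattice points, so $P=P(\fa)$ for a
monomial ideal $\fa$. Both $V(P)$ and $N(P)$ are additive in $f$, and $r=1$
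corresponds to $\fm^{k_1}$. Using the standard formula $e(\fa)=V(P(\fa))$, we
get
\begin{equation}\label{example}
e(\fa)=\sum_ik_i^n\quad\text{and}\quad N_{\fa}(1)=\sum_i\binom{k_i}n.
\end{equation}

Choose the $k_i$ as follows. Put $N_1=N$. As long as $N_i>0$, let $k_i$ be
the largest integer with $\binom{k_i}n\leq N_i$, and put
$N_{i+1}=N_i-\binom{k_i}n$. Then $k_i\leq nN_i^{1/n}$ and
$N_{i+1}<\binom{k_i}{n-1}=O(N_i^{1-1/n})$. In particular,
$N_{i+1}\leq N_i/2$ until $N_i$ falls below a constant depending only on $n$.
Hence
$$
\sum_{i\geq 2}k_i^{n-1}=O\bigl(N_2^{1-1/n}+1\bigr)=O\bigl(N^{(1-1/n)^2}\bigr).
$$
By (\ref{example}) we have $\xi_N(\fa)\leq 1$. Since $k_1\leq t$, and since
$k^n\leq n!\binom kn+\binom n2k^{n-1}$ for $k\geq n$, we conclude that
$$
\gamma_n(N)\leq e(\fa)\leq n!\,N+\binom n2t^{n-1}+O\bigl(N^{(1-1/n)^2}\bigr).
$$
This is the required upper bound.
\end{proof}

\section{Inequalities for mixed multiplicities and length}

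This section contains the proofs of Theorems~\ref{B} and~\ref{C}. Both use a
separate supporting hyperplane for each lattice point. Given a region $P$
not containing the origin, define $g(u)=\max\{c>0\mid u\in cP\}$ for nonzero
$u\in\R_+^n$, and $g(0)=0$. Thus $cP=\{g\geq c\}$.

\begin{lem}\label{support}
Suppose that $P$ is stable, and let $a\in\Z_{>0}^n$. Then $a\in\Int(cP)$ if
and only if $g(a)>c$. Moreover, there is $w\in\R^n$ such that:
\begin{enumerate}
\item[(i)] $g(u)\leq w\cdot u$ for all $u\in\R_+^n$, with equality at $u=a$;
\item[(ii)] $w_1\geq\cdots\geq w_n>0$;
\item[(iii)] $w_1\cdots w_j\geq 1/V(P^{(j)})$ for $1\leq j\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P+\R_+^n=P$ and $a$ has positive coordinates, $a$ is interior to $cP$
exactly when $\theta a\in cP$ for some $\theta<1$. This is the first
assertion.

In particular, $a'=a/g(a)$ is a boundary point of $P$. Choose $w\neq 0$ with
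$w\cdot u\geq w\cdot a'$ for all $u\in P$. As $P+\R_+^n=P$, all $w_i$ are
nonnegative, and we can normalize so that $w\cdot a'=1$. This gives (i). Since
$P$ meets every coordinate axis, all $w_i$ are positive. For $i<j$ and small
$h>0$ we have $a'+h(\eps_i-\eps_j)\in P$, hence $w_i\geq w_j$. Finally, the
simplex $\{u\in\R_+^j\mid w_1u_1+\cdots+w_ju_j<1\}$ does not meet $P^{(j)}$,
which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $T=\exp(-s)$, with $s>0$, and let $P$ be as in Lemma~\ref{region}. By
Lemma~\ref{support}, $N(cP)$ is the number of $a\in\Z_{>0}^n$ with
$g(a)\leq c$. Therefore
\begin{equation}\label{laplace}
\sum_{N\geq 1}T^{\xi_N}=s\int_0^\infty N_I(c)\,T^c\,dc
\leq s\int_0^\infty N(cP)\,T^c\,dc=\sum_{a\in\Z_{>0}^n}T^{g(a)}.
\end{equation}
Similarly, since $\{g<c\}$ has volume $c^nV(P)/n!$, we have
\begin{equation}\label{total}
\int_{\R_+^n}T^{g(u)}du=\frac{V(P)}{s^n}\leq\frac{e(I)}{s^n}
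=\prod_{j=1}^n\frac1{s\delta_j}.
\end{equation}

Fix $a\in\Z_{>0}^n$, and let $w$ be as in Lemma~\ref{support}. For
$y\in[0,1]^n$ we have $g(a-y)\leq g(a)-w\cdot y$, hence
\begin{equation}\label{cube}
\int_{a-[0,1]^n}T^{g(u)}du\geq T^{g(a)}\prod_{j=1}^nF(w_j),
\quad\text{where }F(x)=\frac{\exp(sx)-1}{sx}.
\end{equation}
We compare $w$ with $(\delta_1,\dots,\delta_n)$ by the usual argument for
weak majorization. As $F$ is a power series with positive coefficients,
$\psi(y)=\log F(\exp y)$ is increasing and strictly convex. By the
inequalities of Teissier and Rees--Sharp \cite{RS}, we have
$\delta_1\geq\cdots\geq\delta_n$. So the numbers $p_j=\psi'(\log\delta_j)$
satisfy $p_1\geq\cdots\geq p_n>p_{n+1}:=0$, and
\begin{equation}\label{abel}
\begin{split}
\sum_{j=1}^n\log\frac{F(w_j)}{F(\delta_j)}
&\geq\sum_{j=1}^np_j\log\frac{w_j}{\delta_j}\\
&=\sum_{j=1}^n(p_j-p_{j+1})\log\bigl(w_1\cdots w_j\,e_j(I)\bigr)\geq 0.
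\end{split}
\end{equation}
The last inequality follows from Lemma~\ref{support}(iii) and
$V(P^{(j)})\leq e_j(I)$.

Thus we may replace $w_j$ by $\delta_j$ in (\ref{cube}). The cubes
$a-[0,1]^n$ tile $\R_+^n$, so summing over $a$ and using (\ref{total}) gives
$$
\sum_{a\in\Z_{>0}^n}T^{g(a)}\leq\prod_{j=1}^n\frac1{s\delta_jF(\delta_j)}
=\prod_{j=1}^n\frac{T^{\delta_j}}{1-T^{\delta_j}}.
$$
Together with (\ref{laplace}), this proves (\ref{series}).
\end{proof}

\begin{rmk}
If $I$ has the same integral closure as $(x_1^{d_1},\dots,x_n^{d_n})$, with
$d_1\leq\cdots\leq d_n$, then $\delta_j=1/d_j$, and the jumping numbers are
the sums $\sum a_j/d_j$, for $a\in\Z_{>0}^n$. Hence (\ref{series}) is an
equality for all $T$.

Conversely, suppose that equality holds for one value of $T$. Then
(\ref{laplace}) is an equality, so $\lc(I)=g(\ee)$. Equality in (\ref{abel})
for $a=\ee$ forces $w_j=\delta_j$ for all $j$, by the strict convexity of
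$\psi$. Therefore $\lc(I)=\sum\delta_j$. When the ground field is $\C$ and $Z$
is a point, Pham \cite[Corollary~1.2]{Ph} proved that this happens only for
the ideals just described, in suitable holomorphic coordinates.
\end{rmk}

\begin{rmk}
The two series in (\ref{series}) cannot be compared term by term. Let
$I=(x_1^3,x_1^2x_2,x_1x_2^3,x_2^5)$, which is the case $n=2$, $k_1=3$,
$k_2=2$ of (\ref{example}). Then $e_1(I)=3$, $e_2(I)=13$ and $\xi_4\leq 1$.
On the other hand, only three pairs of positive integers satisfy
$a_1/3+3a_2/13\leq 1$.
\end{rmk}

For Theorem~\ref{C} we need an elementary lower bound for the number of
lattice points in a simplex. Here $\N$ includes zero. For $d\geq 1$, put
$\beta_d(x)=\binom{x+d-1}{d}$ if $x\geq 0$, and $\beta_d(x)=0$ if $x\leq 0$.
This function is convex and nondecreasing on $\R$.

\begin{lem}\label{simplex}
Let $w_1,\dots,w_d$ be positive numbers with arithmetic mean $m$. For every
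$c\in\R$, the number $L(w,c)$ of points $y\in\N^d$ with $w\cdot y<c$ is at
least $\beta_d(c/m)$.
\end{lem}

\begin{proof}
This is clear if $d=1$ or $c\leq 0$. Otherwise we use induction on $d$ and,
for fixed $w$, on $\lceil c/\min_iw_i\rceil$. We may assume that $m=1$. Let
$w^i$ be obtained from $w$ by deleting $w_i$, and let $m_i$ be the mean of its
entries. Distinguishing the cases $y_i=0$ and $y_i\geq 1$, we get for each $i$
$$
L(w,c)=L(w^i,c)+L(w,c-w_i)\geq\beta_{d-1}(c/m_i)+\beta_d(c-w_i).
$$
The $m_i$ have mean $1$, so the $1/m_i$ have mean at least $1$. Averaging
over $i$ and applying Jensen's inequality, we obtain
$L(w,c)\geq\beta_{d-1}(c)+\beta_d(c-1)$. For $c\geq 1$ this sum equals
$\beta_d(c)$, by Pascal's rule. For $0<c<1$ it is larger, because then
$\binom{c+d-2}{d}<0=\beta_d(c-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We reduce to monomial ideals as in \cite[Section~4]{dF}, but in general
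coordinates. Let $\fa=\ini(I)$ and $J=\J(\fa)$. By Lemma~\ref{degen}, the
region $P=P(\fa)$ is stable, $l(S/\fa)=l(S/I)$, $J\neq S$, and
$\fm^{n-1}J\subseteq\ini(\fm^{n-1}\J(I))$. Hence it is enough to prove that
$l(S/\fa)\geq l(S/\fm^{n-1}J)$. Let
$$
A=\{u\in\N^n\mid x^u\notin J\}=\{u\in\N^n\mid g(u+\ee)\leq 1\}.
$$
This is a finite set containing $0$, and it is preserved by decreasing any
coordinate.

For $u\in A$, let $z(u)$ be the largest $d\leq n$ such that the last $d$
coordinates of $u$ vanish. Let $d(u)$ be the largest $d\leq n$ such that $u$
is the lexicographically largest element of $A$ having the same first $n-d$
coordinates as $u$. Here the lexicographic order compares $u_1$ first. Each
fiber of the projection of $A$ to the first $n-d$ coordinates contains
exactly one $u$ with $z(u)\geq d$, and exactly one $u$ with $d(u)\geq d$.
So the functions $z$ and $d$ take each value equally often, and
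\begin{equation}\label{equi}
\sum_{u\in A}\binom{n-1+z(u)}{z(u)}=\sum_{u\in A}\binom{n-1+d(u)}{d(u)}.
\end{equation}

We first show that $l(S/\fm^{n-1}J)$ is at most the left hand side of
(\ref{equi}). There are $\binom{2n-1}{n}$ monomials of degree less than $n$,
and this is the term corresponding to $u=0$. Consider a monomial of degree at
least $n$ which is not in $\fm^{n-1}J$. Write it as a product of variables
with nondecreasing indices, and split off the last $n-1$ factors. This
expresses it as $x^ux^y$, where $0\neq u\in A$, and where $x^y$ has degree
$n-1$ and involves only the last $z(u)+1$ variables. For a given $u$ there
are $\binom{n-1+z(u)}{z(u)}$ such $y$, and the bound follows.

It remains to show that $l(S/\fa)$ is at least the right hand side of
(\ref{equi}). Given $u\in A$, let $w$ be the vector attached to $u+\ee$ by
Lemma~\ref{support}. Let $Y_u$ be the set of those $y\in\N^n$ which are
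supported on the last $d(u)$ coordinates and satisfy $w\cdot y<w\cdot\ee$.
For $y\in Y_u$ we have
$$
g(u+y)\leq w\cdot(u+y)<w\cdot(u+\ee)=g(u+\ee)\leq 1,
$$
so $x^{u+y}\notin\fa$. If $d(u)\geq 1$, then the mean of the last $d(u)$
entries of $w$ is at most $(w\cdot\ee)/n$, by Lemma~\ref{support}(ii). Hence
Lemma~\ref{simplex} gives
$$
\#Y_u\geq\binom{n-1+d(u)}{d(u)}.
$$
This also holds if $d(u)=0$, when $Y_u=\{0\}$.

Finally, the sets $u+Y_u$ are pairwise disjoint. Indeed, if $y\in Y_u$, then
any point lying between $u$ and $u+y$ in the lexicographic order has the same
first $n-d(u)$ coordinates as $u$. By the definition of $d(u)$, it follows
that $u$ is the largest element of $A$ not exceeding $u+y$ in this order.
Thus $u$ is determined by $u+y$. We conclude that
$l(S/\fa)\geq\sum_{u\in A}\#Y_u$, which completes the proof.
\end{proof}

\end{document}
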